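\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\FK}{\mathfrak K}
\newcommand{\FM}{\mathfrak M}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\two}{\mathbf 2}
\newcommand{\fU}{\mathsf U}
\newcommand{\fH}{\mathsf H}
\newcommand{\fK}{\mathsf K}
\newcommand{\HU}{\mathsf{HU}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
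\newcommand{\Sep}{\mathrm{(Sep)}}
\newcommand{\w}{\omega}
\newcommand{\pre}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Coproduct preservation without finite generation]
{Coproduct preservation for distributive lattice-based algebras
without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quasivarieties with a bounded distributive lattice reduct
whose forgetful functor to lattices preserves coproducts. Cabrer and Priestley
gave a criterion for this in the finitely generated case. We remove that
hypothesis and we identify the classes that meet the criterion. Up to term
equivalence, the varieties correspond bijectively to ordered $\pm$-monoids,
acting by endomorphisms and dual endomorphisms, and the quasivarieties are
those generated by the dual algebra of a countably infinite power of a Cornish
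space.

We also find the complexity of the preservation problem. It is solvable in
polynomial time for finitely generated varieties, NP-complete for finitely
generated quasivarieties, and semidecidable but undecidable for finitely based
varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In some classes of lattice-ordered algebras a coproduct is obtained by forming
the coproduct of the underlying lattices and letting the other operations act
on it. De Morgan algebras behave in this way \cite{CF77}, and Kleene algebras
do not \cite{CF79}. For a duality built on Priestley duality, the issue is
whether products of dual spaces are cartesian. Our aim is to find every
quasivariety in which this happens.

Write $\CD$ for the variety of bounded distributive lattices and $\two$ for
its two-element member. A class $\CA$ is \emph{$\CD$-based} if it has
specified terms $\wedge,\vee,0,1$ making each of its algebras a member
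of~$\CD$. There is then a forgetful functor $\fU\colon\CA\to\CD$. For
$\M\in\CA$ and $\w\in\CD(\fU(\M),\two)$, consider two conditions:
\begin{description}
\item[$\Sep_{\M,\w}$] the maps $\w\circ u$, with $u$ an endomorphism of $\M$,
separate the elements of~$\M$;
\item[\rm(Top)] whenever a bounded sublattice $L$ of an algebra $\A\in\CA$
contains a subalgebra of $\A$, it contains a largest one.
\end{description}
The Coproduct Preservation Theorem of Cabrer and Priestley
\cite[Theorem~3.6]{CP} concerns a finitely generated $\CD$-based quasivariety
$\CA$. It says that $\fU$ preserves coproducts if and only if (Top) holds and
$\CA=\ISP(\M)$ for a finite algebra $\M$ satisfying $\Sep_{\M,\w}$ for
some~$\w$. A second form of the criterion, involving subdirectly irreducible
algebras, shows that the property is decidable. In \cite[Section~4]{CP} the
part of the theorem that involves (Top), but not the remainder, is extended
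beyond finitely generated classes.

The other closely related work gives sufficient conditions. Cornish \cite{Co}
introduced lattices on which a monoid acts by endomorphisms and dual
endomorphisms. Priestley \cite{Pr97} studied varieties generated by a finite
algebra of this kind whose dual space is an ordered semigroup, and gave
conditions on the semigroup under which coproducts are lattice coproducts; see
also \cite{PS}. Goldberg \cite{Go} described coproducts of Ockham algebras,
which form a variety that is not finitely generated. Davey, Haviar and
Priestley \cite{DHP} gave conditions, allowing an infinite generator, under
which a natural duality coincides with Priestley duality.

Our principal results, Theorems~\ref{thm:var} and~\ref{thm:quasi}, show that
Cornish's construction is the only source of coproduct preservation. Nothing
is assumed about the number or the arities of the operations, or about finite
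generation or local finiteness. Theorem~\ref{thm:var} says that the
non-trivial varieties for which $\fU$ preserves coproducts are, up to term
equivalence, the varieties $\CD_E$ attached to ordered $\pm$-monoids $E$, and
that $E$ is unique. It also says that both criteria of Cabrer and Priestley
hold for all varieties once the word `finite' is deleted.
Theorem~\ref{thm:quasi} treats arbitrary quasivarieties. Here the first
criterion remains correct provided that $\ISP(\M)$ is replaced by the
quasivariety generated by $\M$, and all examples come from one explicit
construction. The structural parts of both theorems go beyond \cite{CP} even
for finitely generated classes.

Section~\ref{sec:prelim} recalls the duality theory we use and introduces the
varieties~$\CD_E$. Section~\ref{sec:cop} proves the two main theorems. Its
central step, Theorem~\ref{thm:cornish}, produces endomorphism and dual
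endomorphism terms from a lattice structure on the dual space of the free
algebra on one generator. Section~\ref{sec:complexity} sharpens the
decidability result of \cite{CP}. Section~\ref{sec:app} gives consequences and
examples. These include a quasivariety of De Morgan algebras which shows that
the replacement of $\ISP(\M)$ in Theorem~\ref{thm:quasi} cannot be avoided.

Two limits on the scope should be stated. The base variety is $\CD$
throughout. Also, our list of quasivarieties is exhaustive but, unlike the
list of varieties, it contains repetitions.

\section{Preliminaries: duality and Cornish algebras}\label{sec:prelim}

Languages are sets of finitary operation symbols. Lattices, sublattices,
lattice terms and lattice homomorphisms are understood in the bounded sense. A
class is \emph{non-trivial} if it has a member in which $0\ne1$. We write
$\Q(\M)$ for the quasivariety generated by $\M$; it equals $\ISP(\M)$ when
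$\M$ is finite. Two $\CD$-based classes are \emph{$\CD$-equivalent} if they
are term equivalent by translations that fix $\wedge,\vee,0,1$. Such an
equivalence is an isomorphism of categories commuting with~$\fU$. Coproducts
are taken over non-empty families; for the empty family see the end of
Section~\ref{sec:cop}.

Priestley duality \cite{DP} assigns to a lattice $L$ the space
$\fH(L)=\CD(L,\two)$, and to a Priestley space $X$ the lattice $\fK(X)$ of
continuous order-preserving maps $X\to\{0,1\}$. We use three standard facts.
\begin{itemize}
\item[(P1)] $\fH$ takes coproducts to cartesian products.
\item[(P2)] A lattice homomorphism $h$ is injective if and only if $\fH(h)$ is
surjective. It is surjective if and only if $\fH(h)$ is an order embedding.
\item[(P3)] A subset of $\fH(L)$ that separates the elements of $L$ is dense.
\end{itemize}

A \emph{signed set} is a set $T$ with a map $e\mapsto|e|$ into $\{0,1\}$. A
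\emph{Cornish algebra} of type $T$ is a lattice in $\CD$ with a unary
operation for each $e\in T$. This operation is an endomorphism if $|e|=0$ and
a dual endomorphism if $|e|=1$. A \emph{Cornish space} is a Priestley space
with continuous maps $x\mapsto x\cdot e$, order-preserving if $|e|=0$ and
order-reversing if $|e|=1$. Morphisms of Cornish spaces are continuous,
preserve the order and commute with these maps. With $\oplus$ denoting
addition modulo~$2$, the formulas
\begin{equation}\label{eq:action}
(x\cdot e)(a)=x(ea)\oplus|e|,\qquad (e\alpha)(x)=\alpha(x\cdot e)\oplus|e|
\end{equation}
lift $\fH$ and $\fK$ to a dual equivalence between the Cornish algebras and
the Cornish spaces of type $T$; see \cite{Co} or \cite[Section~5]{DG}.

A word over $T$, possibly empty, has as its sign the sum modulo $2$ of the
signs of its letters, and \eqref{eq:action} remains true for words. In Cornish
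algebras, every term is equivalent to a lattice term in expressions $ev$ with
$e$ a word and $v$ a variable. For words $e,f$ we define the \emph{comparison
identity} $\lambda(e,f)$ by the following table.
\[
\begin{array}{c|cc}
 & |f|=0 & |f|=1\\ \hline
|e|=0 & ev\leq fv & ev\wedge fv\approx0\\
|e|=1 & ev\vee fv\approx1 & fv\leq ev
\end{array}
\]
Varieties of Cornish algebras are always defined relative to the class of all
Cornish algebras of the given type.

\begin{lemma}\label{lem:comparison}
A Cornish algebra $\A$ satisfies $\lambda(e,f)$ if and only if
$x\cdot e\leq x\cdot f$ for all $x\in\HU(\A)$. A variety of Cornish algebras
defined by comparison identities is non-trivial, and its forgetful functor
preserves coproducts.
\end{lemma}

\begin{proof}
The inequality $x\cdot e\leq x\cdot f$ says that
$x(ea)\oplus|e|\leq x(fa)\oplus|f|$ for all $a$. In each of the four cases
this is the entry of the table, taken at $a$ and evaluated by~$x$. The first
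assertion follows. The categorical product of Cornish spaces is the cartesian
product with coordinatewise maps, and it inherits such inequalities from its
factors. Hence coproducts are preserved, by (P1). The one-point space
satisfies all the inequalities, so the variety is non-trivial.
\end{proof}

An \emph{ordered $\pm$-monoid} is a signed set $E$ with a monoid structure
such that $|ef|=|e|\oplus|f|$, and with a preorder $\pre$ such that
\begin{itemize}
\item[(O1)] $e\pre f$ implies $ge\pre gf$;
\item[(O2)] $e\pre f$ implies $eg\pre fg$ if $|g|=0$, and $fg\pre eg$ if
$|g|=1$;
\item[(O3)] $e\pre f\pre e$ and $|e|=|f|$ together imply $e=f$.
\end{itemize}
We denote its identity element by $\id$. Let $\CD_E$ be the variety of Cornish
algebras of type $E$ defined by
\[
\id\,v\approx v,\qquad (ef)v\approx e(fv)\quad(e,f\in E),\qquad
\lambda(e,f)\quad(e\pre f).
\]
An identity of either of the first two kinds amounts to a pair of comparison
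identities, so Lemma~\ref{lem:comparison} applies to $\CD_E$.

Let $\M_E$ be the lattice of $\pre$-preserving maps $m\colon E\to\{0,1\}$,
with operations
\[
(em)(g)=m(ge)\oplus|e|.
\]
By (O2) these are well defined, and they make $\M_E$ a Cornish algebra. The
projections $\pi_g\colon m\mapsto m(g)$ separate its elements and satisfy
$\pi_g\cdot e=\pi_{ge}$. With (O1) this gives $\M_E\in\CD_E$. Put
$\w_E=\pi_{\id}$. Algebras of this form are familiar from
\cite{Co,Go,Pr97}; we prove what we need about them.

\begin{proposition}\label{prop:ME}
Let $E$ be an ordered $\pm$-monoid.
\begin{itemize}
\item[\rm(i)] For $\A\in\CD_E$ and $x\in\HU(\A)$ there is exactly one
homomorphism $h\colon\A\to\M_E$ with $\w_E\circ h=x$.
\item[\rm(ii)] $\CD_E=\ISP(\M_E)$, and $\Sep_{\M_E,\w_E}$ holds.
\item[\rm(iii)] $\M_E$ is subdirectly irreducible.
\end{itemize}
\end{proposition}

\begin{proof}
Any such $h$ satisfies $\pi_g\circ h=(\w_E\circ h)\cdot g$, so that
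$h(a)(g)=(x\cdot g)(a)$. Conversely, by Lemma~\ref{lem:comparison} this
formula defines a lattice homomorphism into $\M_E$, and
\[
h(ea)(g)=(x\cdot g)(ea)=(x\cdot ge)(a)\oplus|e|=(e\,h(a))(g).
\]
This proves (i). Since $\HU(\A)$ separates the elements of $\A$, (ii) follows.

For (iii), let $c$ and $d$ be the characteristic functions of
$\{g\mid\id\pre g\}$ and $\{g\mid g\not\pre\id\}$. Then $c\not\leq d$. Also
$\w_E(m)=1$ implies $c\leq m$, and $\w_E(m)=0$ implies $m\leq d$. Suppose that
a congruence $\theta$ relates two maps that differ at some $g$. Applying the
operation $g$, we get $(m,m')\in\theta$ with $\w_E(m)=1$ and $\w_E(m')=0$.
Applying $z\mapsto(z\wedge c)\vee d$, we get $(c\vee d,d)\in\theta$. So every
non-zero congruence contains this pair of distinct elements.
\end{proof}

In the other direction, let $\CV$ be any non-trivial $\CD$-based variety. Let
$E(\CV)$ consist of the unary terms, modulo the identities of $\CV$, that
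induce a lattice endomorphism on every algebra of $\CV$ (sign~$0$) or a dual
endomorphism on every algebra of $\CV$ (sign~$1$). It is a monoid under
composition, and each algebra in $\CV$ has a reduct that is a Cornish algebra
of type $E(\CV)$. Put $e\pre f$ if $\CV$ satisfies $\lambda(e,f)$. By
Lemma~\ref{lem:comparison} this means that $x\cdot e\leq x\cdot f$ at all
points of all dual spaces, so $\pre$ is a preorder satisfying (O1)--(O3).

\begin{theorem}\label{thm:unique}
For each ordered $\pm$-monoid $E$, the natural map $E\to E(\CD_E)$ is an
isomorphism. Hence $\CD_E$ and $\CD_{E'}$ are $\CD$-equivalent if and only if
$E\cong E'$.
\end{theorem}

\begin{proof}
The map preserves products, signs and $\pre$. If $\lambda(e,f)$ holds in
$\CD_E$, then $\pi_e=\w_E\cdot e\leq\w_E\cdot f=\pi_f$. Evaluation at the
characteristic function of $\{g\mid e\pre g\}$ gives $e\pre f$. So the map
reflects $\pre$, and it is injective by (O3).

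Let $t\in E(\CD_E)$, and write $t(v)=s(g_1v,\dots,g_kv)$ with $s$ a lattice
term and $g_i\in E$. The lattice homomorphism $\w_E\cdot t$ depends only on
the coordinates $g_1,\dots,g_k$. By (P3), every homomorphism from a sublattice
of $\two^k$ to $\two$ is a projection. Thus $\w_E\cdot t=\pi_g$ for some~$g$.
Let $m$ and $m'$ be the characteristic functions of $\{f\mid g\pre f\}$ and
$\{f\mid g\pre f,\ f\not\pre g\}$. Then $\w_E(tm')=|t|$ and
$\w_E(tm)=1\oplus|t|$. As $s$ is monotone, there is $i$ with
\[
\w_E(g_im')=|t|\quad\text{and}\quad\w_E(g_im)=1\oplus|t|.
\]
In particular $m(g_i)\ne m'(g_i)$, so $g\pre g_i\pre g$ and $m'(g_i)=0$.
Therefore $\pi_{g_i}=\pi_g$ and $|g_i|=|t|$, which gives
$\w_E(tz)=\w_E(g_iz)$ for all $z\in M_E$. By Proposition~\ref{prop:ME}(i),
$\CD_E$ satisfies $tv\approx g_iv$. The last assertion follows because
$E(\CV)$ is invariant under $\CD$-equivalence.
\end{proof}

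\section{Coproducts}\label{sec:cop}

Let $\CA$ be a non-trivial $\CD$-based quasivariety, and let
$\FK=(\A_i)_{i\in I}$ be a family in $\CA$ with coproduct maps
$\epsilon_i\colon\A_i\to\coprod\FK$. These induce a lattice homomorphism
$\chi_\FK\colon\coprod_i\fU(\A_i)\to\fU(\coprod\FK)$, whose dual is
\[
\textstyle\iota_\FK\colon\HU(\coprod\FK)\to\prod_i\HU(\A_i),\qquad
x\mapsto(x\circ\epsilon_i)_{i\in I}.
\]
As in \cite{CP}, property (S) means that every $\chi_\FK$ is surjective, and
property (E) that every $\chi_\FK$ is injective. Preservation of coproducts is
the conjunction of the two. By (P2), they say respectively that every
$\iota_\FK$ is an order embedding and that every $\iota_\FK$ is surjective.

For $n\geq1$, let $\F_n$ be the free algebra in $\CA$ on $v_1,\dots,v_n$. It
is the coproduct of $n$ copies of $\F_1$, and we write $\chi_n$ and $\iota_n$
for the associated maps. These maps are the same for $\CA$ as for $\HSP(\CA)$.

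The first lemma is contained in \cite[Theorem~4.1]{CP}. We repeat the short
argument because the syntactic condition used there must be read as allowing
several unary terms for each variable.

\begin{lemma}\label{lem:S}
The following are equivalent: {\rm(1)} $\fU$ satisfies {\rm(S)}; {\rm(2)} each
$\chi_n$ is surjective; {\rm(3)} {\rm(Top)} holds. They are all true if $\CA$
consists of Cornish algebras.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Condition (2) says that each term is equivalent to a
lattice term in terms that involve one variable each; this holds for Cornish
algebras. Assume (2), let $L$ be a sublattice of $\A$, and let $L^\circ$ be
the set of $a$ such that $u(a)\in L$ for all unary terms $u$. This is the
union of the subalgebras contained in~$L$. If $a_1,\dots,a_n\in L^\circ$, then
(2) gives $u(t(a_1,\dots,a_n))\in L$ for all terms $t$ and unary terms~$u$. So
$L^\circ$ is empty or a subalgebra, and (3) holds.

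Assume (3). The image of $\chi_\FK$ is a sublattice containing each
$\epsilon_i(\A_i)$. Its largest subalgebra contains them all, and so is
$\coprod\FK$. This gives (1).
\end{proof}

Next we extend \cite[Theorem~3.5]{CP} to all quasivarieties. The statement is
analogous to the \L o\'s--Suszko criterion for a logic to have a single
characteristic matrix \cite{LS}. Finite presentability is meant relative
to~$\CA$. We use the facts that directed colimits in a quasivariety are
computed on underlying sets, and that each member is a directed colimit of
finitely presented members; see \cite{Gor} for background.

\begin{theorem}\label{thm:E}
For a non-trivial $\CD$-based quasivariety $\CA$, the following are
equivalent:
\begin{itemize}
\item[\rm(1)] $\fU$ satisfies {\rm(E)};
\item[\rm(2)] $\CA=\Q(\M)$ for some $\M$ and $\w$ satisfying $\Sep_{\M,\w}$;
\item[\rm(3)] $\CA=\Q(\M)$ for some $\M$ such that $\chi_{(\M,\M)}$ is
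injective.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1). Let $(\B_i,a_i,b_i)_{i\in I}$ list, up to isomorphism, all triples
consisting of a finitely presented algebra and two distinct elements of it.
Choose $x_i\in\HU(\B_i)$ with $x_i(a_i)\ne x_i(b_i)$, and put
$\M=\coprod_i\B_i$. By (E) there is $\w\in\HU(\M)$ with
$\w\circ\epsilon_i=x_i$ for all $i$. In particular
$\epsilon_i(a_i)\ne\epsilon_i(b_i)$. So every finitely presented algebra lies
in $\ISP(\M)$, and $\CA=\Q(\M)$.

Let $a\ne b$ in $\M$. There is a finite $J\subseteq I$ such that $a=j(a')$ and
$b=j(b')$ for some $a',b'$, where $j$ is the natural map from
$\C=\coprod_{i\in J}\B_i$ to $\M$. Since $\C$ is finitely presented, there is
an isomorphism $\varphi\colon(\C,a',b')\to(\B_k,a_k,b_k)$ for some~$k$. The
universal property of $\M$ gives an endomorphism $u$ with
$u\circ j=\epsilon_k\circ\varphi$ and $u\circ\epsilon_i=\epsilon_i$ for
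$i\notin J$. Then $\w(u(a))=x_k(a_k)\ne x_k(b_k)=\w(u(b))$. This proves (2).

Assume (2). By (P3), the pairs $(\w\circ u,\w\circ u')$, for endomorphisms
$u,u'$, are dense in $\HU(\M)^2$. Each such pair is the image under
$\iota_{(\M,\M)}$ of $\w\circ k$, where $k\colon\M\sqcup\M\to\M$ is induced by
$u$ and $u'$. The image of $\iota_{(\M,\M)}$ is closed, so (3) follows.

Assume (3), and first let $\A$ and $\B$ be finitely presented. If $a\ne b$ in
$\A$, then the quasi-identity saying that the defining relations of $\A$ imply
$a=b$ fails in $\CA$, and hence in $\M$. So $\A\in\ISP(\M)$, and likewise
$\B\in\ISP(\M)$. By (P3), the pairs $(x\circ h,y\circ k)$ with
$h\colon\A\to\M$, $k\colon\B\to\M$ and $x,y\in\HU(\M)$ are dense in
$\HU(\A)\times\HU(\B)$. Given such a pair, choose $z$ with
$\iota_{(\M,\M)}(z)=(x,y)$. Then $\iota_{(\A,\B)}$ sends $z\circ(h\sqcup k)$
to the pair. Thus $\iota_{(\A,\B)}$ is surjective and $\chi_{(\A,\B)}$ is
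injective.

Both $\fU$ and the formation of coproducts commute with directed colimits, and
a directed colimit of injective maps is injective. So $\chi_{(\A,\B)}$ is
injective for all $\A,\B\in\CA$. By induction, $\iota_\FK$ is a composite of
surjections whenever $\FK$ is finite. An arbitrary coproduct is the directed
colimit of the coproducts of finite subfamilies, and (1) follows.
\end{proof}

We now show that (E) and (S) together restrict the operations of $\CA$
severely. The tool is a lemma on distributive lattices in the category of
Priestley spaces. Its compactness argument is an ordered version of Numakura's
\cite{Nu}. The idea of treating descending and ascending steps separately
occurs in the description of compatible preorders on lattices by Cz\'edli and
Szab\'o \cite{CS}.

\begin{lemma}\label{lem:key}
Let $P$ be a Priestley space with order $\sqsubseteq$. Suppose that $P$ also
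carries a bounded distributive lattice structure whose operations
$\wedge,\vee\colon P^2\to P$ are continuous and preserve $\sqsubseteq$. If
$p\not\sqsubseteq q$, then there is $h\in\fK(P)$ with $h(p)=1$ and $h(q)=0$
such that $h$ or $1-h$ is a lattice homomorphism to~$\two$.
\end{lemma}

\begin{proof}
Choose $\alpha\in\fK(P)$ with $\alpha(p)=1$ and $\alpha(q)=0$. Put
$\tau_{c,d}(z)=(z\wedge c)\vee d$, and define a preorder on $P$ by
\[
z\trianglelefteq z'\iff
\alpha(\tau_{c,d}(z))\leq\alpha(\tau_{c,d}(z'))\ \text{ for all }c,d\in P.
\]
It contains $\sqsubseteq$, and $p\ntrianglelefteq q$ because $\tau_{1,0}$ is
the identity. By distributivity the maps $\tau_{c,d}$ are closed under
composition, so each of them preserves $\trianglelefteq$. They include the
maps $z\mapsto z\wedge c$ and $z\mapsto z\vee d$. Hence the equivalence
relation $\theta$ determined by $\trianglelefteq$ is a lattice congruence.

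The set $\{(z,c,d)\mid\alpha(\tau_{c,d}(z))=1\}$ is clopen in $P^3$. By
compactness it is a finite union of sets $V_j\times W_j$, with
$V_j\subseteq P$ and $W_j\subseteq P^2$ clopen. Points that lie in exactly the
same sets $V_j$ are $\theta$-related. So $\theta$ has finitely many classes,
all clopen. Let $z\mapsto\bar z$ be the quotient map onto the finite
distributive lattice $L=P/\theta$. We write $\leq$ for the lattice order of
$L$ and $\trianglelefteq$ for the induced relation.

In the Hasse diagram of $(L,\leq)$, take a path that descends from $\bar p$ to
$\bar p\wedge\bar q$ and then ascends to $\bar q$. Since
$\bar p\ntrianglelefteq\bar q$, some step of the path, from $a$ to $b$ say,
has $a\ntrianglelefteq b$. The map
\[
\tau(z)=(z\wedge(a\vee b))\vee(a\wedge b)
\]
is a lattice homomorphism from $L$ onto the two-element interval $\{a,b\}$,
and it preserves $\trianglelefteq$. We have either
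$\bar p\wedge\bar q\leq b<a\leq\bar p$ or
$\bar p\wedge\bar q\leq a<b\leq\bar q$. In both cases $\tau(\bar p)=a$ and
$\tau(\bar q)=b$.

Put $h(z)=1$ if $\tau(\bar z)=a$, and $h(z)=0$ otherwise. Then $h$ is
continuous, $h(p)=1$, $h(q)=0$, and $h$ or $1-h$ is a lattice homomorphism.
If $z\sqsubseteq z'$ with $h(z)=1$ and $h(z')=0$, then
$a=\tau(\bar z)\trianglelefteq\tau(\bar z')=b$, which is false. So
$h\in\fK(P)$.
\end{proof}

The algebra $\mathbf P$ in the next proof is the dual of the coalgebra that
$\fU(\F_1)$ carries in the theory of representable functors
\cite{Fr,TW,BH}. We construct it directly.

\begin{theorem}\label{thm:cornish}
Let $\CV$ be a non-trivial $\CD$-based variety in which each $\chi_n$ is an
isomorphism. Then each term is equivalent in $\CV$ to a lattice term in
expressions $ev_i$ with $e\in E(\CV)$. Consequently $\CV$ is $\CD$-equivalent
to a variety of Cornish algebras of type $E(\CV)$.
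\end{theorem}

\begin{proof}
Let $P=\HU(\F_1)$, with its order written $\sqsubseteq$. Each $\iota_n$ is an
isomorphism of Priestley spaces. Denote its inverse $P^n\to\HU(\F_n)$ by
$\vec p\mapsto[\vec p\,]$. For $t\in F_n$, let $\hat t\colon\F_1\to\F_n$ be
the homomorphism sending $v_1$ to $t$, and define
\[
t^P\colon P^n\to P,\qquad t^P(\vec p\,)=[\vec p\,]\circ\hat t.
\]
This map is continuous and preserves $\sqsubseteq$, and $v_i^P$ is the $i$th
projection.

Let $t_1,\dots,t_k\in F_n$, and let $\sigma\colon\F_k\to\F_n$ send $v_i$ to
$t_i$. Then
\[
[\vec p\,]\circ\sigma=[t_1^P(\vec p\,),\dots,t_k^P(\vec p\,)],
\]
because the two sides have the same image under $\iota_k$. Composing with
$\hat s$, for $s\in F_k$, gives $s(t_1,\dots,t_k)^P=s^P(t_1^P,\dots,t_k^P)$. A
constant $c$, regarded as a unary term, satisfies $c(v_1)=c(v_2)$ in $\F_2$,
so $c^P$ is a constant map. It follows that the maps $t^P$ are the term
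functions of an algebra $\mathbf P\in\CV$. In particular,
Lemma~\ref{lem:key} applies to $P$.

Define $\w(p)=p(v_1)$. Then $\w(t^P(\vec p\,))=[\vec p\,](t)$. Hence $\w$ is a
lattice homomorphism $\fU(\mathbf P)\to\two$ and, by Priestley duality,
\begin{equation}\label{eq:bijection}
t\mapsto\w\circ t^P\quad\text{is a bijection from $F_n$ onto $\fK(P^n)$.}
\end{equation}

Suppose that $p\not\sqsubseteq q$, and take $h$ as in Lemma~\ref{lem:key}. By
\eqref{eq:bijection}, $h=\w\circ e^P$ for some $e\in F_1$. Thus $p(e)=1$ and
$q(e)=0$. If $h$ is a lattice homomorphism, then
\[
\w\bigl(e^P(z\wedge z')\bigr)=h(z)\wedge h(z')
=\w\bigl(e^P(z)\wedge e^P(z')\bigr)\qquad(z,z'\in P).
\]
By \eqref{eq:bijection} with $n=2$, we get $e(v_1\wedge v_2)=ev_1\wedge ev_2$
in $\F_2$. The same argument applies to $\vee$, $0$ and $1$, so $e$ induces an
endomorphism throughout~$\CV$. If instead $1-h$ is a lattice homomorphism, the
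argument shows that $e$ induces a dual endomorphism throughout~$\CV$. In
either case $e\in E(\CV)$.

Let $L$ be the sublattice of $\fU(\F_1)$ generated by $E(\CV)$. We have shown
that the restriction map $P\to\fH(L)$ is an order embedding. So $L=F_1$, by
(P2). Since $\chi_n$ is surjective, the elements $ev_i$ generate $\fU(\F_n)$.
Thus every operation of $\CV$ is expressed by a term of the Cornish reduct;
for a constant, substitute $0$ for the variable.
\end{proof}

It remains to decide which varieties of Cornish algebras occur.

\begin{theorem}\label{thm:identities}
For a non-trivial variety $\CV$ of Cornish algebras, the following are
equivalent: {\rm(1)} $\fU$ preserves coproducts; {\rm(2)} each $\chi_n$ is
injective; {\rm(3)} $\CV$ is defined by comparison identities.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:comparison}, only $(2)\Rightarrow(3)$ needs proof.
Let $\A$ be a Cornish algebra satisfying every comparison identity true in
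$\CV$, and let $s\approx t$ be an identity of $\CV$. We show that $\A$
satisfies it. We may take $s$ and $t$ to be lattice terms in the $ev_i$, where
$1\leq i\leq n$ and $e$ ranges over a finite set $S$ of words.

Let $\Pi$ be the set of $(e,f)\in S^2$ for which $\lambda(e,f)$ fails in
$\CV$, and hence in $\F_1$. For $(e,f)\in\Pi$ choose $y_{ef}\in\HU(\F_1)$ with
$y_{ef}\cdot e\not\leq y_{ef}\cdot f$. Take $k>|\Pi|$. Since $\iota_k$ is
surjective, there is $y\in\HU(\F_k)$ such that every $y_{ef}$ is a coordinate
of $\iota_k(y)$. So for each $(e,f)\in\Pi$ there is $b_{ef}\in F_k$ with
\[
(y\cdot e)(b_{ef})=1\quad\text{and}\quad(y\cdot f)(b_{ef})=0.
\]

Fix $x\in\HU(\A)$ and $a_1,\dots,a_n\in A$, and put
$S_i=\{e\in S\mid(x\cdot e)(a_i)=1\}$. If $e\in S_i$ and
$f\in S\setminus S_i$, then $\lambda(e,f)$ fails in $\A$, so $(e,f)\in\Pi$. We
can therefore define
\[
b_i=\bigvee_{e\in S_i}\ \bigwedge_{f\in S\setminus S_i}b_{ef}.
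\]
For each $g\in S$, the lattice homomorphism $y\cdot g$ sends $b_i$ to $1$
exactly when $g\in S_i$. Thus $y(gb_i)=x(ga_i)$ for all $g\in S$ and all $i$,
and so
\[
x(s(\vec a))=y(s(\vec b))=y(t(\vec b))=x(t(\vec a)).
\]
As $x$ was arbitrary, $s(\vec a)=t(\vec a)$.
\end{proof}

We can now assemble the main results. Conditions (B) and (C) below are those
of \cite[Theorem~3.6]{CP}, without the requirement that $\M$ be finite.

\begin{theorem}[Classification Theorem for varieties]\label{thm:var}
For any non-trivial $\CD$-based variety $\CV$, the following are equivalent:
\begin{itemize}
\item[\rm(A)] $\fU$ preserves coproducts;
\item[\rm(B)] {\rm(Top)} holds, and $\CV=\ISP(\M)$ for some $\M$ and $\w$
satisfying $\Sep_{\M,\w}$;
\item[\rm(C)] there are a subdirectly irreducible $\M\in\CV$ and
$\w\in\HU(\M)$ such that
\begin{itemize}
\item[\rm(i)] every subdirectly irreducible member of $\CV$ embeds in $\M$,
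\item[\rm(ii)] $\Sep_{\M,\w}$ holds,
\item[\rm(iii)] $\{(a,b)\mid\w(a)\leq\w(b)\}$ contains a largest subalgebra of
$\M^2$;
\end{itemize}
\item[\rm(F)] $\chi_n$ is an isomorphism for each $n\geq1$;
\item[\rm(M)] $\CV$ is $\CD$-equivalent to $\CD_E$ for some ordered
$\pm$-monoid $E$.
\end{itemize}
The assignments $E\mapsto\CD_E$ and $\CV\mapsto E(\CV)$ are mutually inverse
between ordered $\pm$-monoids, up to isomorphism, and the varieties with these
properties, up to $\CD$-equivalence.
\end{theorem}

\begin{proof}
Clearly (A) implies (F). Assume (F) and put $E=E(\CV)$. By
Theorem~\ref{thm:cornish}, $\CV$ is $\CD$-equivalent to the variety $\CV'$ of
its Cornish reducts of type $E$, and $\CV'\subseteq\CD_E$. By
Theorem~\ref{thm:identities}, $\CV'$ is defined by comparison identities. When
its words are multiplied out in $E$, each of these becomes $\lambda(e,f)$ for
some $e\pre f$. So $\CV'=\CD_E$, and (M) holds. Lemma~\ref{lem:comparison}
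gives $\mathrm{(M)}\Rightarrow\mathrm{(A)}$, and Theorem~\ref{thm:unique} then
gives the final assertion.

Assume (M), and hence (A). Then (Top) holds, by Lemma~\ref{lem:S}. Taking
$\M=\M_E$ and $\w=\w_E$, we obtain (B) and (C) from
Proposition~\ref{prop:ME}. For (C)(iii), note that the set in question is a
sublattice containing the diagonal. Conversely, (B) implies (A) by
Lemma~\ref{lem:S} and Theorem~\ref{thm:E}.

Finally assume (C). Then $\CV=\ISP(\M)$, so (E) holds by
Theorem~\ref{thm:E}. We claim that for $\A\in\CV$, each $x\in\HU(\A)$ equals
$\w\circ h$ for some homomorphism $h\colon\A\to\M$. Consider the following
conditions on new elements $c$ and $d$:
\[
c\not\leq d,\qquad c\leq a\ \text{ whenever }x(a)=1,\qquad
a\leq d\ \text{ whenever }x(a)=0.
\]
Any finitely many of them can be satisfied in $\A$, with $c$ a finite meet and
$d$ a finite join. By the Compactness Theorem they are all satisfied in some
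extension $\B\in\CV$ of $\A$. Since $\B\in\ISP(\M)$, (ii) gives
$h\colon\B\to\M$ with $\w(h(c))\ne\w(h(c\wedge d))$. Then $\w(h(c))=1$ and
$\w(h(d))=0$, so $\w\circ h$ agrees with $x$ on $A$. This proves the claim.

Now let $x,y\in\HU(\coprod\FK)$ satisfy $\iota_\FK(x)\leq\iota_\FK(y)$, and
write $x=\w\circ h$ and $y=\w\circ k$. Let $r$ be the subalgebra in (iii). The
homomorphism $(h,k)\colon\coprod\FK\to\M^2$ maps each $\epsilon_i(\A_i)$ onto
a subalgebra of $\{(a,b)\mid\w(a)\leq\w(b)\}$, and so into~$r$. It therefore
maps all of $\coprod\FK$ into $r$, whence $x\leq y$. Thus (S) holds, and (A)
follows.
\end{proof}

For a Cornish space $X$, let $X^{\mathbb N}$ be its countably infinite
cartesian power, with the maps acting coordinatewise.

\begin{theorem}[Classification Theorem for quasivarieties]\label{thm:quasi}
For any non-trivial $\CD$-based quasivariety $\CA$, the following are
equivalent:
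\begin{itemize}
\item[\rm(A)] $\fU$ preserves coproducts;
\item[\rm(B$'$)] {\rm(Top)} holds, and $\CA=\Q(\M)$ for some $\M$ and $\w$
satisfying $\Sep_{\M,\w}$;
\item[\rm(X)] $\CA$ is $\CD$-equivalent to $\Q(\fK(X^{\mathbb N}))$ for some
non-empty Cornish space~$X$.
\end{itemize}
When they hold, $\HSP(\CA)$ satisfies the conditions of
Theorem~{\rm\ref{thm:var}}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:S} and Theorem~\ref{thm:E} show that (A) and (B$'$) are
equivalent.

Assume (A). Then $\HSP(\CA)$ satisfies (F), so we may suppose that $\CA$
consists of Cornish algebras. Take $\M$ as in (B$'$), put $X=\HU(\M)$, and let
$\N$ be the coproduct in $\CA$ of copies of $\M$ indexed by $\mathbb N$. The
map $\iota\colon\HU(\N)\to X^{\mathbb N}$ is an isomorphism of Priestley
spaces and commutes with the Cornish maps. So $\N\cong\fK(X^{\mathbb N})$.
Since $\M$ is a retract of $\N$, we have $\CA=\Q(\N)$, and (X) holds.

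Conversely, let $\CA=\Q(\N)$ with $\N=\fK(X^{\mathbb N})$. Property (S) holds
by Lemma~\ref{lem:S}. Since
$X^{\mathbb N}\times X^{\mathbb N}\cong X^{\mathbb N}$, the coproduct of two
copies of $\N$ in the variety of all Cornish algebras of its type is
isomorphic to $\N$. It therefore lies in $\CA$, and is also the coproduct
there. By Lemma~\ref{lem:comparison}, $\chi_{(\N,\N)}$ is an isomorphism, and
Theorem~\ref{thm:E} gives (E).
\end{proof}

The set $\{0,1\}$ is a subalgebra of every Cornish algebra. So in the
situation of either theorem, $\fU$ preserves the empty coproduct as well. We
also note that (F) concerns free algebras only. Hence a non-trivial
$\CD$-based class that is merely closed under $\ISP$, and for which $\fU$
preserves coproducts, still generates a variety $\CD$-equivalent to
some~$\CD_E$.

\section{Complexity of the preservation problem}\label{sec:complexity}

In this section languages are finite and form part of the input, and finite
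algebras are given by their operation tables. Let $\FM$ be a finite non-empty
set of finite non-trivial $\CD$-based algebras. It is shown in \cite{CP} that
preservation of coproducts is decidable for $\ISP(\FM)$. We begin with the
variety generated by $\FM$.

\begin{theorem}\label{thm:P}
Given $\FM$, one can decide in polynomial time whether $\fU$ preserves
coproducts on $\HSP(\FM)$, and also whether $\fU$ satisfies {\rm(S)} on
$\ISP(\FM)$.
\end{theorem}

\begin{proof}
For $\M,\N\in\FM$, $x\in\HU(\M)$ and $y\in\HU(\N)$, put
\[
r_{xy}=\{(a,b)\in M\times N\mid x(u(a))\leq y(u(b))
\text{ for all unary terms }u\}.
\]
The points of $\HU(\M)$ correspond to the join-irreducible elements of $\M$.
Membership of $(a,b)$ in $r_{xy}$ is tested by generating a subalgebra of
$\M\times\N$. So all the sets $r_{xy}$ can be computed in polynomial time.

The algebra $\F_n$ is finite. By (P3), each point of $\HU(\F_n)$ has the form
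$x_{\vec a}\colon t\mapsto x(t(\vec a))$, with $\M\in\FM$, $x\in\HU(\M)$ and
$\vec a\in M^n$. Moreover
\[
\iota_n(x_{\vec a})=(x_{a_1},\dots,x_{a_n}),\qquad\text{and}\qquad
x_a\leq y_b\iff(a,b)\in r_{xy}.
\]
Hence all the $\iota_n$ are order embeddings if and only if
$x(t(\vec a))\leq y(t(\vec b))$ whenever $t$ is a term and each $(a_i,b_i)$
lies in $r_{xy}$. Replacing $t$ by $u(t)$ for unary $u$, we see that this
holds if and only if each $r_{xy}$ is empty or a subalgebra. This is a
polynomial-time test, and by Lemma~\ref{lem:S} it decides (S).

Put $P=\HU(\F_1)$ and, for $y\in\HU(\N)$, put $P_y=\{y_b\mid b\in N\}$. The
image of $\iota_n$ is $\bigcup_y(P_y)^n$. By taking $n=|P|$ we see that all
the $\iota_n$ are surjective if and only if $P_y=P$ for some $y$. This too can
be tested in polynomial time, since $x_a=y_b$ if and only if
$(a,b)\in r_{xy}$ and $(b,a)\in r_{yx}$. The two tests together decide
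condition (F) of Theorem~\ref{thm:var}.
\end{proof}

For the quasivariety the answer is different. A lattice can be exponentially
larger than its dual space, so a hardness proof has to use spaces with few
up-sets. Ours have bounded width.

\begin{theorem}\label{thm:NP}
Given $\FM$, it is {\rm NP}-complete to decide whether $\fU$ preserves
coproducts on $\ISP(\FM)$. This remains so when $\FM$ consists of one lattice
equipped with three endomorphisms.
\end{theorem}

\begin{proof}
We use the following criterion, which comes from the proof of
\cite[Theorem~3.5]{CP}. Property (E) holds on $\ISP(\FM)$ if and only if
\begin{itemize}
\item[$(*)$] there are $\M\in\FM$ and $\w\in\HU(\M)$ such that, for each
$\N\in\FM$, every $x\in\HU(\N)$ equals $\w\circ h$ for some homomorphism
$h\colon\N\to\M$.
\end{itemize}
Indeed, $(*)$ gives $\ISP(\FM)=\ISP(\M)$ and $\Sep_{\M,\w}$, and hence (E).
Conversely, let $\C$ be the coproduct of one copy of $\N$ for each pair
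$(\N,x)$. By (E), some point of $\HU(\C)$ restricts to $x$ on each such copy.
Since $\C$ is finite, (P3) shows that this point factors through a
homomorphism into a member of $\FM$, and $(*)$ follows. The homomorphisms in
$(*)$ form a certificate of polynomial size. With Theorem~\ref{thm:P}, this
places the problem in NP.

For hardness we reduce from graph $3$-colourability \cite{GJ}. Take a loopless
graph with vertices $1,\dots,n$ and edges $\{a_i,b_i\}$ for $1\leq i\leq m$,
where $m\geq1$. Order $S=\{1,\dots,m\}\times\{1,\dots,n\}$ lexicographically,
and let $s_0$ be its least element. Define three disjoint subsets of $S^2$:
\begin{gather*}
C_0=\{(s,s)\mid s\in S\},\qquad
C_1=\{((i,j),(i+1,j))\mid 1\leq i<m,\ 1\leq j\leq n\},\\
C_2=\{((i,a_i),(i,b_i))\mid1\leq i\leq m\}.
\end{gather*}
Each is the graph of a strictly increasing partial map on $S$.

Consider the quadruples $(s,t,\alpha,\beta)$ with
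$(s,t)\in C_0\cup C_1\cup C_2$ and $\alpha,\beta\in\mathbb Z_3$. Put
$(s,t,\alpha,\beta)<(s',t',\alpha',\beta')$ if $(s,t)$ and $(s',t')$ lie in
the same $C_k$ and $s<s'$. Abbreviate $(s,s,\alpha,\alpha)$ to
$\langle s,\alpha\rangle$. For $q=(s,t,\alpha,\beta)$ define
\[
\sigma(q)=(s,t,\alpha+1,\beta+1),\qquad f_1(q)=\langle s,\alpha\rangle,\qquad
f_2(q)=\langle t,\beta\rangle.
\]
These maps preserve the order. Let $X$ consist of the quadruples with
$\alpha=\beta$. Let $Y$ consist of those for which $\alpha\ne\beta$ holds
exactly when $(s,t)\in C_2$. Both are closed under the three maps, and so are
Cornish spaces.

We claim that there is a morphism $X\to Y$ if and only if the graph is
$3$-colourable. Given a proper colouring $c$ by $\mathbb Z_3$, write
$c(i,j)=c(j)$. Then
$(s,t,\alpha,\alpha)\mapsto(s,t,\alpha+c(s),\alpha+c(t))$ is a morphism.
Conversely, a morphism $\varphi$ preserves the fixed points of $f_1$ and
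commutes with $\sigma$. So
$\varphi\langle s,\alpha\rangle=\langle\mu(s),\alpha+c(s)\rangle$ for some
maps $\mu\colon S\to S$ and $c\colon S\to\mathbb Z_3$. If $s<t$, then
$\varphi\langle s,\alpha\rangle\leq\varphi\langle t,\beta\rangle$ for all
$\alpha$ and $\beta$, which forces $\mu(s)<\mu(t)$. Hence $\mu$ is the
identity. Since $\varphi$ commutes with $f_1$ and $f_2$, we get
$\varphi(s,t,0,0)=(s,t,c(s),c(t))$, and this lies in~$Y$. The pairs in $C_1$
now show that $c(i,j)$ depends only on $j$. The pairs in $C_2$ show that the
resulting colouring is proper. This proves the claim.

Enlarge $X$ to $X'$ by nine points $z_{k,\alpha}$, with $k\in\{0,1,2\}$ and
$\alpha\in\mathbb Z_3$. Put $\sigma(z_{k,\alpha})=z_{k,\alpha+1}$ and, for
$j,l\in\{1,2\}$, put
\[
f_j(z_{0,\alpha})=z_{j,\alpha},\qquad f_j(z_{l,\alpha})=z_{l,\alpha},\qquad
\langle s_0,\alpha\rangle<z_{j,\alpha}.
\]
There are no other new comparabilities. Let $W$ be the disjoint union of $X'$
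and~$Y$. It is a Cornish space on which $\sigma^3$ is the identity,
$\sigma\circ f_j=f_j\circ\sigma$ and $f_j\circ f_l=f_l$. It is a union of at
most $9+9+12=30$ chains. So $\fK(W)$ has at most $(|W|+1)^{30}$ elements and
can be constructed in polynomial time. By Lemma~\ref{lem:S} and $(*)$, the
functor $\fU$ preserves coproducts on $\ISP(\fK(W))$ if and only if some point
$w\in W$ can be sent to every point of $W$ by morphisms $W\to W$.

Suppose that $w$ is such a point. Since $w$ can be sent to $z_{0,0}$, the
points $f_1(w)$ and $f_2(w)$ are incomparable. This never happens in $Y$, so
$w\in X'$. The comparabilities and the three maps make $X'$ connected. Hence a
morphism sending $w$ into $Y$ sends all of $X'$ into $Y$, and by the claim the
graph is $3$-colourable.

Conversely, suppose that there is a morphism $\varphi\colon X\to Y$, and let
$y\in W$. Let $\psi\colon X\to W$ be the inclusion if $y\in X'$, and $\varphi$
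if $y\in Y$. The points $f_1(y)$ and $f_2(y)$ have a common lower bound
$\langle s_0,\gamma\rangle$ in the part of $W$ containing~$y$. For the nine
new points this holds by definition, and for the others $f_1(y)$ and $f_2(y)$
are comparable. After composing $\psi$ with a power of $\sigma$, we may assume
that $\psi\langle s_0,0\rangle$ is this lower bound. Extend $\psi$ by the
identity on $Y$ and by
\[
z_{0,\alpha}\mapsto\sigma^\alpha(y),\qquad
z_{j,\alpha}\mapsto\sigma^\alpha(f_j(y))\quad(j=1,2).
\]
The result is a morphism $W\to W$ sending $z_{0,0}$ to $y$. So $w=z_{0,0}$ has
the required property.
\end{proof}

Lastly we consider varieties given by identities. Condition (F) comprises
infinitely many statements, but the classification supplies a finite
certificate.

\begin{theorem}\label{thm:re}
Given a finite set of identities including those of $\CD$, the problem of
whether $\fU$ preserves coproducts on the variety it defines is
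$\Sigma^0_1$-complete. In particular it is semidecidable and undecidable.
\end{theorem}

\begin{proof}
Call the variety $\CV$. If $\CV$ is trivial then coproducts of non-empty
families are preserved, and triviality is semidecidable. Suppose that $\CV$ is
non-trivial and that $\fU$ preserves coproducts. By
Theorem~\ref{thm:cornish}, finitely many members of $E(\CV)$ suffice to
express the basic operations. So $\CV$ is $\CD$-equivalent to a variety $\CW$
of Cornish algebras of finite type, and $\CW$ is finitely based because $\CV$
is. By Theorem~\ref{thm:identities} and compactness, $\CW$ is defined by
finitely many comparison identities. Conversely, $\CD$-equivalence with any
such $\CW$ implies preservation. One can enumerate all such $\CW$, all pairs
of translations, and all equational proofs that the translations give a
$\CD$-equivalence. Hence the problem is in $\Sigma^0_1$.

By the Novikov--Boone construction \cite[Chapter~12]{Ro}, there is a finitely
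presented group $G$ whose word problem is $\Sigma^0_1$-complete. The lattices
with an action of $G\times G$ by automorphisms form a variety $\CW$ of Cornish
algebras of finite type, defined by finitely many comparison identities. For a
word $w$ in the generators of $G$ and their inverses, put $e=(w,1)$ and
$f=(1,w)$. Let $\CV_w$ be the subvariety of $\CW$ defined by
\begin{equation}\label{eq:word}
v_1\wedge v_2\leq ev_1\vee fv_2.
\end{equation}
If $w=1$ in $G$, then $\CV_w=\CW$ and coproducts are preserved.

Suppose that $w\ne1$. Let $\A$ be the lattice of subsets of $G$, with the
first factor of $G\times G$ acting by translation and the second trivially.
Define $\B$ in the same way with the factors interchanged. Both lie in
$\CV_w$. Let $a=\{1\}$, and let $x$ be the homomorphism to $\two$ that tests
membership of~$1$. Then $x(a)=1$, while $x(e^{\A}a)=x(f^{\B}a)=0$. Applying
\eqref{eq:word} to the two images of $a$ in the coproduct, we see that $(x,x)$
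is not in the image of $\iota_{(\A,\B)}$. So (E) fails.
\end{proof}

\section{Applications}\label{sec:app}

We first record what the classification implies for varieties in general, and
then turn to particular classes.

\subsection*{Injectivity and finite generation}

\begin{corollary}\label{cor:consequences}
Let $\CV$ be a non-trivial $\CD$-based variety on which $\fU$ preserves
coproducts. Then $\CV$ is residually small and has enough injectives, so it
has the amalgamation and congruence extension properties. If its free algebra
on one generator is finite, then $\CV$ is finitely generated.
\end{corollary}

\begin{proof}
We may assume that $\CV=\CD_E=\ISP(\M_E)$. Let $\A$ be a subalgebra of
$\B\in\CV$, and let $h\colon\A\to\M_E$. By (P2), $\w_E\circ h$ extends to a
point of $\HU(\B)$. By Proposition~\ref{prop:ME}(i), this point lifts to a
homomorphism $\B\to\M_E$, which extends $h$ by uniqueness. So $\M_E$ and its
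powers are injective. Finally, $E\cong E(\CV)\subseteq F_1$, so $\M_E$ is
finite if $\F_1$ is.
\end{proof}

\subsection*{De Morgan, Stone and Ockham algebras}

The table shows some familiar varieties of the form $\CD_E$. In each case $E$
is generated by one element $e$ of sign~$1$.
\[
\begin{array}{l|l|l|l}
\text{Variety}&E&\pre&\fU(\M_E)\\ \hline
\text{Boolean}&e^2=\id&\id\pre e\pre\id&\two\\
\text{De Morgan}&e^2=\id&\text{equality}&\two^2\\
\text{Stone}&e^3=e&\id\pre e\pre e^2\pre e&\text{three-element chain}\\
\text{Ockham}&\text{free}&\text{equality}&\two^{\mathbb N}
\end{array}
\]
For De Morgan algebras, the only non-trivial comparison identities are
$v\wedge\neg v\approx0$ and $v\vee\neg v\approx1$. Each defines Boolean
algebras. So Theorem~\ref{thm:identities} recovers the failure of preservation
for Kleene algebras.

More generally, let $\CV$ be a proper non-trivial subvariety of Ockham
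algebras on which $\fU$ preserves coproducts. By
Theorem~\ref{thm:identities} it satisfies $\lambda(e^i,e^j)$ for some
$i\ne j$. Then (O1) and (O2) give $e^{i+1}\pre e^{j+1}\pre e^{i+1}$ in
$E(\CV)$. By (O1) and (O3), $e^k=e^{k+2d}$, where $k=\min(i,j)+1$ and $d$ is
the distance from $i$ to $j$. So $\F_1$ is finite, and $\CV$ is finitely
generated by Corollary~\ref{cor:consequences}.

\subsection*{A quasivariety of De Morgan algebras}

Let $\CN$ be the quasivariety of De Morgan algebras defined by
\begin{equation}\label{eq:quasi}
(v\approx\neg v\ \ \&\ \ v\wedge w\approx0\ \ \&\ \ v\vee w\approx1)
\ \Longrightarrow\ 0\approx1.
\end{equation}
It is locally finite and finitely axiomatised. The next result shows that
neither (B) nor (C) of Theorem~\ref{thm:var} is necessary for preservation in
a quasivariety, even when subdirect irreducibility is taken in the relative
sense.

\begin{proposition}\label{prop:example}
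The functor $\fU$ preserves coproducts on $\CN$, but there is no set $\FM$ of
algebras with $\CN=\ISP(\FM)$.
\end{proposition}

\begin{proof}
A finite De Morgan algebra is the lattice of up-sets of a poset $X$ with an
order-reversing involution $g$, and $\neg V=X\setminus g(V)$. Its complemented
elements are the unions of connected components. So, for $X\ne\emptyset$, the
algebra lies in $\CN$ if and only if $g$ maps some component to itself. This
property passes to finite products of spaces. A De Morgan coproduct of
non-trivial algebras is the directed union of coproducts of finitely many
finite subalgebras, and a coproduct with a trivial factor is trivial. Hence
$\CN$ is closed under De Morgan coproducts, and the first assertion follows.

For $a\leq b$ in a De Morgan algebra, write $s\sim_{a,b}t$ if each of the
polynomials
\[
z\wedge a\wedge\neg b,\qquad(z\wedge a)\vee\neg a,\qquad
(z\vee b)\wedge\neg b,\qquad z\vee b\vee\neg a
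\]
takes the same value at $z=s$ as at $z=t$. (This is the usual description of a
principal congruence.) In a distributive lattice an element is determined by
its meet and join with any given element. Using this first with $\neg h(a)$
and then with $h(a)$, we see that a homomorphism $h$ with $h(a)=h(b)$
identifies $s$ and $t$ whenever $s\sim_{a,b}t$. Let $\Theta$ be the
first-order sentence
\[
\forall a<b\ \ \exists v,w\ \ (v\sim_{a,b}\neg v\ \ \&\ \
v\wedge w\sim_{a,b}0\ \ \&\ \ v\vee w\sim_{a,b}1).
\]
By \eqref{eq:quasi}, every homomorphism from a model of $\Theta$ to a
non-trivial member of $\CN$ is injective.

For odd $n\geq3$, let $X_n$ be the crown on $\mathbb Z_{2n}$ in which
$i<i\pm1$ for even $i$, with $g(i)=i+n$. It is connected, so its algebra
$\A_n$ lies in $\CN$. Given up-sets $a\subsetneq b$, choose
$p\in b\setminus a$. Then $g(p)\in\neg a\setminus\neg b$. The values of the
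four polynomials do not depend on whether $p$ or $g(p)$ belongs to $z$. So
$s\sim_{a,b}t$ whenever $s$ and $t$ agree outside $\{p,g(p)\}$. Deleting these
two points leaves two components $Y_1$ and $Y_2$, which $g$ interchanges. The
up-sets $v$ and $w$ of $X_n$ generated by $Y_1$ and $Y_2$ are therefore
witnesses for $\Theta$.

Thus $\CN$ contains arbitrarily large finite models of $\Theta$. By the
Compactness Theorem it contains models of $\Theta$ of arbitrarily large
cardinality. If $\CN=\ISP(\FM)$, then each of these has a homomorphism to a
non-trivial member of $\FM$, and so embeds in it. This is impossible when
$\FM$ is a set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} G. M. Bergman and A. O. Hausknecht, \emph{Cogroups and Co-rings
in Categories of Associative Rings}, Amer. Math. Soc., 1996.

\bibitem{CP} L. M. Cabrer and H. A. Priestley, Coproducts of distributive
lattice-based algebras, \emph{Algebra Universalis} \textbf{72} (2014),
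251--286; arXiv:1308.4650.

\bibitem{Co} W. H. Cornish, \emph{Antimorphic Action}, Heldermann, 1986.

\bibitem{CF77} W. H. Cornish and P. R. Fowler, Coproducts of De Morgan
algebras, \emph{Bull. Austral. Math. Soc.} \textbf{16} (1977), 1--13.

\bibitem{CF79} W. H. Cornish and P. R. Fowler, Coproducts of Kleene algebras,
\emph{J. Austral. Math. Soc. Ser.~A} \textbf{27} (1979), 209--220.

\bibitem{CS} G. Cz\'edli and L. Szab\'o, Quasiorders of lattices versus pairs
of congruences, \emph{Acta Sci. Math. (Szeged)} \textbf{60} (1995), 207--211.

\bibitem{DG} B. A. Davey and A. Gair, Restricted Priestley dualities and
discriminator varieties, \emph{Studia Logica} \textbf{105} (2017), 843--872;
arXiv:1605.08147.

\bibitem{DHP} B. A. Davey, M. Haviar and H. A. Priestley, Piggyback dualities
revisited, \emph{Algebra Universalis} \textbf{76} (2016), 245--285;
arXiv:1501.02512.

\bibitem{DP} B. A. Davey and H. A. Priestley, \emph{Introduction to Lattices
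and Order}, 2nd edn., Cambridge University Press, 2002.

\bibitem{Fr} P. Freyd, Algebra valued functors in general and tensor products
in particular, \emph{Colloq. Math.} \textbf{14} (1966), 89--106.

\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and
Intractability}, Freeman, 1979.

\bibitem{Go} M. S. Goldberg, Distributive Ockham algebras: free algebras and
injectivity, \emph{Bull. Austral. Math. Soc.} \textbf{24} (1981), 161--203.

\bibitem{Gor} V. A. Gorbunov, \emph{Algebraic Theory of Quasivarieties},
Consultants Bureau, 1998.

\bibitem{LS} J. \L o\'s and R. Suszko, Remarks on sentential logics,
\emph{Indag. Math.} \textbf{20} (1958), 177--183.

\bibitem{Nu} K. Numakura, Theorems on compact totally disconnected semigroups
and lattices, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 623--626.

\bibitem{Pr97} H. A. Priestley, Varieties of distributive lattices with unary
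operations~I, \emph{J. Austral. Math. Soc. Ser.~A} \textbf{63} (1997),
165--207.

\bibitem{PS} H. A. Priestley and R. Santos, Varieties of distributive lattices
with unary operations~II, \emph{Portugal. Math.} \textbf{55} (1998), 135--166.

\bibitem{Ro} J. J. Rotman, \emph{An Introduction to the Theory of Groups},
4th edn., Springer, 1995.

\bibitem{TW} D. O. Tall and G. C. Wraith, Representable functors and
operations on rings, \emph{Proc. London Math. Soc.} (3) \textbf{20} (1970),
619--643.

\end{thebibliography}

\end{document}
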